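# Strange S-Wave Excitation of the NJL Soliton beyond the Valence Quark Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Nambu–Jona-Lasinio soliton model the odd parity Λ has so far been obtained only for constituent quark masses $m\ge450$ MeV. For the commonly used smaller masses a strange quark continuum opens below the kaon mass. We treat this region analytically, in infinite volume and with the full proper-time regularized Dirac sea. The non-analytic part of the Bethe–Salpeter kernel at the threshold is shown to be of rank one and is given in closed form. A bound state which reaches the threshold survives as a resonance whose width is cubic in the quark momentum. We then confine the excited quark to a sphere. For every stable soliton with the threshold below the kaon mass, we prove that there is an interval of radii for which no quark level remains below the kaon mass while an S-wave bound state exists.

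## 1 Introduction

Chiral quark models describe a baryon both as valence quarks in a mean field and as a soliton of meson fields. Hyperons test how well these descriptions fit together. Callan and Klebanov obtained them as kaons bound to a Skyrmion [1], and the S-wave state of that approach has the quantum numbers of the Λ(1405) [2,3]. Coupled-channel analyses locate this resonance more accurately than soliton models do [4]. The Nambu–Jona-Lasinio (NJL) soliton, however, also resolves its quark content.

Weigel, Alkofer and Reinhardt [5] solved the Bethe–Salpeter equation for S-wave kaons in the NJL soliton background numerically. For $m\ge450$ MeV they found an odd parity Λ about 420 MeV above the nucleon. For smaller $m$ they could make no prediction, because a valence quark can then be lifted into the strange continuum with less energy than the kaon mass $m_K$. This excludes nearly all of the range $400\le m\le450$ MeV preferred by the non-strange baryons. They left open how the threshold should be cured.

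The reviews [6,7] repeat this restriction, and we know of no later treatment of the excluded range. Quark thresholds have been removed in other settings by infrared cut-offs [8], non-local interactions [9] and spectral regularization [10]. These methods change the quark loop, and with it the soliton. Here we keep the soliton, its Dirac sea and the regularization of ref. [5].

In section 2 we formulate the kernel in infinite volume. In section 3 we continue it through the threshold and follow the bound state into the continuum. In section 4 we remove the threshold by confinement and prove that a bound state exists. That section ends with rough estimates, which are not part of the proofs. We conclude in section 5. Two appendices contain the valence matrix elements and the analysis of the Dirac sea.

## 2 The S-wave kernel in infinite volume

The non-strange and strange quarks have the Hamiltonians

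$$h=\boldsymbol\alpha\cdot\mathbf p+\beta mU_5,\qquad U_5=e^{i\gamma_5\boldsymbol\tau\cdot\hat{\mathbf r}\,\Theta(r)},\qquad h_s=\boldsymbol\alpha\cdot\mathbf p+\beta m_s .$$

We assume the following standard properties of the self-consistent soliton.

1. The chiral angle is continuously differentiable, with $\Theta(0)=-\pi$, $-\pi<\Theta<0$ for $r>0$, and $\Theta,\Theta'\to0$ at infinity. It is a local minimum of the static energy.
2. The eigenvalue $\epsilon$ of $h$ of smallest modulus is simple, and $0<\epsilon<m$. It belongs to the valence orbit $\varphi$, whose two radial functions are positive.
3. The masses obey $0<m_s-m<m_K<m_s+\epsilon$.

Write the kaon field as $K=\eta(r)\,e/\sqrt{4\pi}$ with a constant unit isospinor $e$. Scalar products of radial functions carry the measure $r^2dr$. The frequency of ref. [5] is $\omega=-E$, so that strangeness $-1$ corresponds to $E>0$. The vertex linear in $K$ is $-\bar m\,u_0K$, where

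$$\bar m=\tfrac12(m+m_s),\qquad u_0=\beta\Big(\boldsymbol\tau\cdot\hat{\mathbf r}\,\sin\tfrac\Theta2-i\gamma_5\cos\tfrac\Theta2\Big).$$

The quadratic action of ref. [5] gives the Bethe–Salpeter equation $\mathcal K(E)\eta=0$ with

$$\mathcal K(E)=w(r)-B(E)-N_C\,V^\dagger(H-z)^{-1}V,\qquad z=\epsilon+E. \tag{1}$$

The operator $B$ is the quark loop. Let $a$ and $b$ denote the eigenvalues and eigenstates of $h$ and $h_s$. Combining the two orderings of strange and non-strange states in the action, one finds

$$\langle\eta,B\eta\rangle=N_C\bar m^2\sum_{a,b}|\langle a|u_0K|b\rangle|^2\,q(E;a,b), \tag{2}$$

$$q=\frac12\int_{1/\Lambda^2}^\infty\! ds\sqrt{\frac s{4\pi}}\left\{\frac{e^{-sa^2}+e^{-sb^2}}s+\int_0^1\!dx\,\big[E^2-(a+b)^2+2E(xb-(1-x)a)\big]e^{-sX}\right\}, \tag{3}$$

with $X=(1-x)a^2+xb^2-x(1-x)E^2$. The sums include integrals over the continua.

The local term collects the mesonic action and the vertex quadratic in $K$ (appendix A):

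$$w(r)=\frac{\bar m}{4G}\,[m_s+\mu(r)],\qquad \mu(r)=m^0\cos\Theta-G\,\sigma(r). \tag{4}$$

Here $G$ is the NJL coupling, $m^0$ is the current quark mass, and $\sigma=\langle\bar qU_5q\rangle$ includes valence and sea quarks. In the vacuum the gap equation gives $\mu=m$.

The last term of eq. (1) lifts a valence quark into a strange $p_{1/2}$ state with radial functions $(u,v)$. With $D=d/dr+2/r$,

$$H(u,v)=(m_su+v',\,-Du-m_sv),\qquad V\eta=-\frac{\bar m}{\sqrt{8\pi}}\,\eta\,(\tilde f,\tilde g). \tag{5}$$

The functions $\tilde f,\tilde g$ are the components of $u_0\varphi$, given in appendix A. We have $\tilde f>0$, and both functions decay like $e^{-\kappa r}$ for every $\kappa<\kappa_v=\sqrt{m^2-\epsilon^2}$.

Appendix B proves the property of the sea on which the rest of the paper depends.

**(A)** *The operator $w-B(E)$ is bounded and holomorphic for $|E|<m_s+\epsilon$. For $0\le E<m_K$ it is the sum of a strictly positive operator and a compact one.*

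Appendix A shows that the valence term is compact. Below the kaon mass, a zero eigenvalue of the Hermitian part of the kernel is therefore isolated and of finite multiplicity. This holds on both sides of the valence threshold $E_{\rm th}=m_s-\epsilon$.

## 3 Interplay between the kaon and the strange quark continuum

We keep the quark continuum exactly, as in the continuum RPA for nuclei [11]. Let $k^2=z^2-m_s^2$, with ${\rm Im}\,k>0$ on the physical sheet. The regular solution of $Hy=zy$ is

$$y=\Big(\frac{z+m_s}{k}\,j_1(kr),\,-j_0(kr)\Big).$$

We denote by $\bar y$ the same expression with $j_l$ replaced by the Neumann functions $n_l$.

By appendix A the kernel continues holomorphically to the strip $|{\rm Im}\,k|<\kappa_v$, as long as $|E|<m_s+\epsilon$. There

$$\boxed{\ \mathcal K=\mathcal A(E)-ik^3\,|t\rangle\langle t|\ } \tag{6}$$

with

$$t(r)=\bar m\sqrt{\frac{N_C}{8\pi(z+m_s)}}\left[\frac{z+m_s}k\,\tilde f(r)\,j_1(kr)-\tilde g(r)\,j_0(kr)\right]. \tag{7}$$

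The operator $\mathcal A$ is obtained from eq. (1) by using the principal value propagator $P$. Both $\mathcal A$ and $t$ are holomorphic in $E$ at $E_{\rm th}$, and $\mathcal A$ is Hermitian for real $E$. For complex $E$, $\langle t|$ means integration against $t$ without conjugation. The entire threshold singularity is thus contained in the factor $k^3$.

Eq. (1) results from eliminating the quark wave $\psi$ from

$$(H-z)\psi+V\eta=0,\qquad (w-B)\eta+N_CV^\dagger\psi=0 .$$

For $E_{\rm th}<E<m_K$ put $\psi=y-PV\eta$. The second equation becomes $\mathcal A\eta=-N_CV^\dagger y$. By eq. (A.2), $\psi\to y-\tan\delta\;\bar y$ at large $r$, with

$$\tan\delta=k^3\,T,\qquad T=\langle t,\mathcal A^{-1}t\rangle . \tag{8}$$

This is the exact phase shift for the scattering of the strange quark off the remaining soliton.

Now let $m$ vary, and assume that the kernel depends continuously on it. Suppose that at $m=m_c$ a non-degenerate bound state reaches the threshold below $m_K$, with positive norm $\mathcal N=-\langle\eta,\partial_E\mathcal A\,\eta\rangle$. Positive norm means strangeness $-1$.

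By (A) and analytic perturbation theory, for $m$ near $m_c$ the operator $\mathcal A$ has a simple isolated eigenvalue $\lambda(E)$, holomorphic near $E_{\rm th}$. It has a unique real zero $E_R$ there, and $E_R$ is continuous in $m$. Let $k_R$ be the corresponding momentum and $\eta_R$ the normalized eigenfunction, and put

$$\gamma=\frac{|\langle t,\eta_R\rangle|^2}{\mathcal N}. \tag{9}$$

**(B)** *For $m$ near $m_c$ the Bethe–Salpeter equation has exactly two solutions near $k=0$. If $E_R<E_{\rm th}$, they are a bound and a virtual state at $E=E_R\mp\gamma|k_R|^3+O(k_R^4)$. If $E_R>E_{\rm th}$, they are a resonance and its mirror image, with*

$${\rm Re}\,E=E_R+O(k_R^4),\qquad \Gamma=2\gamma k_R^3+O(k_R^5). \tag{10}$$

To prove this, separate the pole of $T$:

$$T=-\frac{\gamma(E)}{E-E_R}+T_r(E).$$

Here $\gamma(E)$ and $T_r$ are holomorphic and real on the real axis, and $\gamma(E_R)=\gamma$. By eq. (6) the kernel is singular when $(E-E_R)(1-ik^3T)=0$, that is, when

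$$E-E_R=\frac{-ik^3\,\gamma(E)}{1-ik^3T_r(E)} . \tag{11}$$

With $z_R=\epsilon+E_R$ we have $E-E_R=(k^2-k_R^2)/(z+z_R)$. Eq. (11) therefore has the form $k^2-k_R^2=O(k^3)$, and Rouché's theorem gives exactly two roots in a small fixed disc. One iteration yields

$$k=\pm k_R-i\gamma z_Rk_R^2+O(k_R^3).$$

For imaginary $k$ eq. (11) is real, so for imaginary $k_R$ the roots stay on the imaginary axis. Inserting the roots into eq. (11) proves (B).

This is the usual behavior of a P-wave threshold [12]. It applies here because the S-wave kaon couples the valence orbit only to $p_{1/2}$ quarks. Thus the state is not lost at $m_c$, and its position follows from the Hermitian problem $\mathcal A(E)\eta=0$.

## 4 Results for a confined strange quark

The width (10) is an artifact of the missing confinement, so we now close the channel. Let $F=(F_u,F_v)=V\eta$. The lower component of $(H-z)\psi=F$ gives $v=-(Du+F_v)/(m_s+z)$. Eliminating it, as in Talman's principle [13], one finds for $|z|<m_s$

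$$-\langle F,(H-z)^{-1}F\rangle=\min_u J[u],\qquad J[u]=(m_s-z)\|u\|^2-2\,{\rm Re}\langle u,F_u\rangle+\frac{\|Du+F_v\|^2}{m_s+z}. \tag{12}$$

We subject the excited quark to equal scalar and vector potentials [14], which vanish for $r<L$ and are infinite for $r>L$. This amounts to requiring $u=0$ for $r\ge L$ in eq. (12). The soliton, the sea and the kaon remain in infinite volume. Call the resulting kernel $\mathcal K_L$.

The quadratic part of $J$ is $(\|Du\|^2-k^2\|u\|^2)/(m_s+z)$. It is positive for $k^2<x_1^2/L^2$, where $x_1=4.493\ldots$ is the first positive zero of $j_1$. The continuum is thus replaced by discrete levels, of which the lowest is

$$E_q(L)=\sqrt{m_s^2+x_1^2/L^2}-\epsilon .$$

If $E_{\rm th}<m_K$, no quark level lies below the kaon mass provided

$$L<L_0=\frac{x_1}{\sqrt{(\epsilon+m_K)^2-m_s^2}} . \tag{13}$$

Enlarging $L$ enlarges the set over which the minimum (12) is taken. Hence

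$$\mathcal K_{L'}(E)\le\mathcal K_L(E)\quad\text{for }L<L',\ E<E_q(L');\qquad \mathcal K_L(0)\ge\mathcal K(0). \tag{14}$$

The confined kernel can also be written down explicitly. Cut off $V$ at $r=L$, and add to $PF$ the multiple of $y$ which makes $u(L)$ vanish. Eq. (A.2) then gives

$$\mathcal K_L=\mathcal A_L+k^3\cot\Delta(kL)\;|t_L\rangle\langle t_L|,\qquad \Delta(x)=x-\arctan x, \tag{15}$$

where we used $n_1/j_1=-\cot\Delta$. The function $t_L$ is $t$ cut off at $L$. The operator $\mathcal A_L$ contains the cut-off vertex, together with the positive local term that the region $r>L$ contributes to eq. (12). For real $k$ they differ from $t$ and $\mathcal A$ by $O(e^{-\kappa L})$, for any $\kappa<\kappa_v$. By (A), $\mathcal K_L(E)$ is strictly positive up to a compact operator for $0\le E<\min(m_K,E_q)$.

**(C)** *Let $E_{\rm th}<m_K$, and let the soliton be stable against static strange deformations, $\mathcal K(0)>0$. Then there is a radius $L_c<L_0$ such that for every $L>L_c$ the equation $\mathcal K_L(E)\eta=0$ has a normalizable solution with*

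$$0<E_L<\min\big(m_K,E_q(L)\big).$$

*The lowest such energy does not increase with $L$. For $L_c<L<L_0$ the model therefore has an S-wave bound state and no quark level below the kaon mass.*

For the proof, let $\lambda_L(E)$ be the bottom of the spectrum of $\mathcal K_L(E)$. It is continuous in $E$, and $\lambda_L(0)>0$ by eq. (14). Suppose it is negative at some $E<\min(m_K,E_q)$. Then it has a first zero $E_L$. This zero is an eigenvalue, because the essential spectrum is strictly positive. The norm of the mode is non-negative, because the kernel is positive for $E<E_L$.

It remains to find a negative expectation value. Using $t_L$ itself as the trial function,

$$\langle t_L,\mathcal K_Lt_L\rangle=\langle t_L,\mathcal A_Lt_L\rangle+k^3\cot\Delta(kL)\,\|t_L\|^4 . \tag{16}$$

The first term is bounded for $E_{\rm th}\le E\le m_K$, uniformly in $L$. For $kL>\pi$ the function $t_L$ does not vanish identically, since at $r=\pi/k$ eq. (7) is proportional to $\tilde f\,j_1(\pi)\neq0$. As $kL\uparrow x_1$ we have $\Delta\uparrow\pi$, so the expression (16) tends to $-\infty$. There are two cases.

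- For $L\ge L_0$, let $E\uparrow E_q(L)\le m_K$. This produces a negative value.
- For $L<L_0$, take $E=m_K$ and let $L\uparrow L_0$. The expression (16) is negative for all $L$ in an interval below $L_0$. For each of these $L$ it stays negative at energies slightly below $m_K$, by continuity.

Let $L_c$ be the infimum of the radii for which a negative value occurs. Eq. (14) extends the result to all $L>L_c$, and it also gives the monotonicity of $E_L$. This proves (C). The mechanism is the level repulsion familiar from Feshbach resonances [15]: a quark level just above $m_K$ pulls a state below $m_K$.

Eq. (15) has two further consequences. First, $\cot\Delta\le0$ for $2.80\le kL<x_1$. If $\mathcal A_L(E)$ has a negative eigenvalue at such an energy $E<m_K$, the confined model therefore has a bound state below $E$.

Second, the confined level is connected to the resonance of section 3, as in the stabilization method [16]. Replacing $-ik^3$ by $c=k^3\cot\Delta(kL)$ in eq. (11) gives

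$$E_L-E_R=\frac{c\,\gamma(E_L)}{1+c\,T_r(E_L)}, \tag{17}$$

where $E_R$, $\gamma$ and $T_r$ now refer to $\mathcal A_L$. The same coefficient $\gamma$ thus governs the spurious width and the shift caused by removing it. For $L\ge L_0$ the lowest solution lies below a spurious quark level, and it should not be identified with the Λ(1405).

### Estimates

This subsection gives orientation only. It uses numbers published in ref. [5], an extrapolation and an assumed range.

Ref. [5] finds $E=461,\,461,\,459,\,456$ MeV for $m=450,\,500,\,550,\,600$ MeV. The threshold lies at 468 MeV for $m=450$ MeV and at 442 MeV for $m=430$ MeV. Linear interpolation gives $m_c\approx445$ MeV. Extrapolating the nearly constant level, we expect $E_R\approx461$ MeV at $m=430$ MeV. With a representative $m_s=640$ MeV this corresponds to $k_R\approx157$ MeV, and eq. (13) gives $L_0\approx3.3$ fm.

The size of $\gamma$ follows from Wigner's argument [17]. Neglect $F$ beyond a radius $R$. At threshold, eq. (A.2) then gives $|u|=|\langle y,F\rangle|/r^2$ for $r>R$. The valence fraction of the norm therefore obeys

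$$Z=\frac{N_C\|\psi\|^2}{\mathcal N}\ge\frac{2m_s\gamma}R .$$

Ref. [5] reports about equal valence and sea contributions, so we take $Z\approx\frac12$. With $R\approx1.2$ fm this suggests $\Gamma\lesssim20$ MeV at $m=430$ MeV.

For $kL\le2.8$ one has $c\le6.5/L^3$. Neglecting $T_r$, a wall at $L=2$ fm then raises the level by at most about 15 MeV. The collective quantization of ref. [5] lowers the mass relative to the nucleon by about 43 MeV. We thus expect the odd parity Λ roughly 420 to 435 MeV above the nucleon at $m=430$ MeV.

## 5 Conclusions

We have extended the S-wave analysis of the NJL soliton to the range in which the valence threshold lies below the kaon mass, without approximating the Dirac sea. The threshold enters the kernel through one explicit term of rank one. Without confinement, a state which crosses it becomes a resonance with the width (10). With the excited quark confined, an S-wave bound state exists for every stable soliton in this range and every radius above $L_c$. The radius can be chosen such that no quark level remains below the kaon mass.

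We have not computed a new value of the mass. Result (B) is local in $m$, and the evidence that the crossing takes place is the numerical work of ref. [5]. Result (C) needs no such input. However, it determines neither $L_c$ nor the kaon content of the state, and the wall is an addition to the model. These quantities can be obtained from eq. (15), which requires only the mode sums of ref. [5] and the free quark propagator.

## Appendix A: Matrix elements of the valence orbit

Let $\chi_h$ be the normalized spin–isospin state with $(\boldsymbol\sigma+\boldsymbol\tau)\chi_h=0$. Then

$$\varphi=\frac1{\sqrt{4\pi}}\begin{pmatrix}g\,\chi_h\\ if\,\boldsymbol\sigma\cdot\hat{\mathbf r}\,\chi_h\end{pmatrix},\qquad u_0\varphi=\frac1{\sqrt{4\pi}}\begin{pmatrix}\tilde f\,\boldsymbol\sigma\cdot\hat{\mathbf r}\,\chi_h\\ i\tilde g\,\chi_h\end{pmatrix},$$

$$\tilde f=f\cos\tfrac\Theta2-g\sin\tfrac\Theta2,\qquad \tilde g=g\cos\tfrac\Theta2+f\sin\tfrac\Theta2 .$$

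Assumptions 1 and 2 give $\tilde f>0$. The radial Dirac equation tends to the free one at large $r$, which gives the exponential decay stated in section 2. The spinor $e^\dagger\chi_h$ has norm $1/\sqrt2$. Acting with $h_s$ on spinors of the form of $u_0\varphi$ then yields eq. (5).

In the vertex quadratic in $K$, the traceless part of $ee^\dagger$ is a grand spin vector and has zero expectation value. Since $u_0\beta u_0=-\beta U_5$, the vertex reduces to $-\frac14\bar m|K|^2\beta U_5$ for non-strange quarks and $-\frac12\bar m|K|^2\beta$ for strange quarks. The mesonic action adds $\bar m(m^0\cos\Theta+m_s^0)|K|^2/4G$. The gap equation $m_s-m_s^0=-2G\langle\bar ss\rangle$ then gives eq. (4).

The strange propagator is

$$(h_s-z)^{-1}(\mathbf x,\mathbf x')=(h_s+z)\,\frac{e^{ik|\mathbf x-\mathbf x'|}}{4\pi|\mathbf x-\mathbf x'|}. \tag{A.1}$$

Choose $|{\rm Im}\,k|<\kappa'<\kappa<\kappa_v$. The two vertices supply the factor

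$$e^{-\kappa(r+r')}\le e^{-\kappa'|\mathbf x-\mathbf x'|}\,e^{-(\kappa-\kappa')(r+r')}.$$

The valence kernel is therefore bounded by an integrable function of $\mathbf x-\mathbf x'$ times decaying weights. By Schur's test it is a norm limit of Hilbert–Schmidt operators. Hence it is compact and holomorphic in $k$. The same bound controls the effect of cutting off $V$ at $r=L$. For ${\rm Im}\,k>0$ the propagator itself decays, and no restriction on ${\rm Im}\,k$ is needed.

The part of eq. (A.1) even in $k$ is holomorphic in $E$ and defines $P$. The odd part has the partial waves $ik\,j_l(kr)j_l(kr')$. Put $C_1=\langle j_1,F_u\rangle$ and $C_0=\langle j_0,F_v\rangle$. Then

$$(H+z)(C_1j_1,\,C_0j_0)=\frac{k^2}{z+m_s}\Big[\frac{z+m_s}kC_1-C_0\Big]y=\frac{k^2}{z+m_s}\langle y,F\rangle\,y .$$

Outside the source, the full propagator has $j_l+in_l$ in place of the outer $j_l$. Consequently

$$(H-z)^{-1}=P+\frac{ik^3}{z+m_s}|y\rangle\langle y|,\qquad PF\to-\frac{k^3}{z+m_s}\langle y,F\rangle\,\bar y . \tag{A.2}$$

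The second relation is exact beyond the support of $F$. Inserting the first into eq. (1) gives eqs. (6) and (7).

## Appendix B: The Dirac sea below the kaon threshold

We prove (A) in five steps.

**Heat kernel bound.** We have $h^2=\mathbf p^2+m^2+Y$, where $Y=im\beta\boldsymbol\alpha\cdot\nabla U_5$ is bounded and vanishes at infinity. By the Dyson series, the integral kernel of $e^{-sh^2}$ is bounded by $e^{s\|Y\|}$ times the free Gaussian. For $\nu>0$, completeness then gives

$$\sum_{a,b}|\langle a|u_0K|b\rangle|^2\,\big(e^{-\nu a^2}+e^{-\nu b^2}\big)\le C\|\eta\|^2 . \tag{B.1}$$

**The regulator function.** Let $|E|\le E_1<m_s+\epsilon$. On the spectra we have $|a|\ge\epsilon$ and $|b|\ge m_s$. The Cauchy–Schwarz inequality gives $x(1-x)(|a|+|b|)^2\le(1-x)a^2+xb^2$. Hence

$${\rm Re}\,X\ge\theta\,[(1-x)a^2+xb^2],\qquad\theta=1-\frac{E_1^2}{(m_s+\epsilon)^2}>0 .$$

Take $|a|\le|b|$; the other case is symmetric. Then

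$$\int_0^1dx\,|e^{-sX}|\le e^{-s\theta a^2}\min\Big\{1,\frac1{s\theta(b^2-a^2)}\Big\}.$$

Distinguishing $|b|\le2|a|$ from $|b|>2|a|$, we obtain $|q|\le C(1+a^2)\,e^{-\theta a^2/2\Lambda^2}$.

For $|b|\to\infty$ at bounded $a$, rescale $x\to x/b^2$. This shows that $(a+b)^2\int dx\,e^{-sX}\to e^{-sa^2}/s$, which cancels the first term in eq. (3). The remaining terms tend to zero.

For $\nu<\theta/2\Lambda^2$ the ratio $q/(e^{-\nu a^2}+e^{-\nu b^2})$ is therefore continuous and vanishes at infinity. Together with eq. (B.1), this shows that $B(E)$ is bounded and holomorphic.

**Comparison with the vacuum.** Let $B_0$ be $B$ for $\Theta=0$. We claim that $B-B_0$ is compact. By eq. (B.1) and the Stone–Weierstrass theorem it suffices to treat $q=f_1(a)f_2(b)$ with smooth factors of compact support. The integral kernel of $B$ is then a trace of the product of $f_1(h)(\mathbf x',\mathbf x)$, the Schwartz function $f_2(h_s)(\mathbf x-\mathbf x')$ and the two vertices. Write

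$$f_1(h)(\mathbf x',\mathbf x)=\big\langle e^{-h^2}\delta_{\mathbf x'},\ e^{2h^2}f_1(h)\ e^{-h^2}\delta_{\mathbf x}\big\rangle .$$

This expression is bounded. Under translation to infinity, $h$ tends to the free Hamiltonian in the strong resolvent sense. The two vectors converge by the Dyson series, and $u_0\to-i\beta\gamma_5$.

The kernel of $B-B_0$ is thus bounded by a rapidly decreasing function of $\mathbf x-\mathbf x'$, and it tends to zero as $r\to\infty$ at bounded $\mathbf x-\mathbf x'$. Schur's test gives compactness. The same representation shows that $\sigma(r)$ is bounded and tends to its vacuum value. Hence $w\to w_\infty=\bar m^2/2G$.

**Positivity in the vacuum.** For $\Theta=0$ the term of eq. (3) odd in $E$ drops out of the Dirac trace. The momentum integral is Gaussian. With $Q^2=\mathbf p^2-E^2$, the operator $\mathcal K_0=w_\infty-B_0$ is multiplication by

$$\mathcal K_0(Q^2)=w_\infty-\frac{N_C\bar m^2}{8\pi^2}\int_{1/\Lambda^2}^\infty\frac{ds}s\left\{\frac{e^{-sm^2}+e^{-sm_s^2}}s-\big[Q^2+(m_s-m)^2\big]I\right\},$$

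$$I=\int_0^1dx\,e^{-s[(1-x)m^2+xm_s^2+x(1-x)Q^2]} .$$

The kaon mass is defined by $\mathcal K_0(-m_K^2)=0$. Since $I$ is positive and decreasing in $Q^2$, the product $[Q^2+(m_s-m)^2]I$ increases strictly for $Q^2\le-(m_s-m)^2$ and is positive beyond that point. By assumption 3, $\mathcal K_0$ is therefore strictly positive for $0\le E<m_K$. The end points of the $x$ integral show that $B_0\to0$ as $|\mathbf p|\to\infty$.

**Positivity of the local term.** Vary the chiral angle by $\zeta=\vartheta(r)\cos nr$, where $\vartheta$ is smooth with compact support in $r>0$. The second variation of the static energy consists of three parts:

- the local term $(m/2G)\int d^3x\,\mu\,\zeta^2$;
- a loop of the form (2) at $E=0$, with both quarks non-strange;
- a valence term containing the reduced resolvent of $h$.

On functions of fixed bounded support the loop is compact, by the estimates above. The valence term is compact by Rellich's theorem. Since $\zeta$ tends weakly to zero as $n\to\infty$, both contributions vanish in this limit. Minimality of the soliton then requires $\int d^3x\,\mu\,\vartheta^2\ge0$ for all $\vartheta$. Hence $\mu\ge0$ and $w\ge\bar m\,m_s/4G>0$.

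Finally, a bounded function of $\mathbf x$ times a bounded function of $\mathbf p$ is compact if both vanish at infinity. It follows that

$$w-B=\sqrt{w/w_\infty}\;\mathcal K_0\,\sqrt{w/w_\infty}+\text{compact}.$$

The first term is strictly positive for $0\le E<m_K$, which proves (A).
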